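\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}\sigma}

\allowdisplaybreaks
\title[H\"older estimate for the planar linearized Monge-Amp\`ere equation]{An elementary proof of the interior H\"older estimate for the planar linearized Monge-Amp\`ere equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass{35B65, 35J96, 35J70, 35J75.}

\keywords{interior H\"older regularity, linearized Monge-Amp\`ere equations, sections, Dirichlet growth}

\begin{abstract}
We give a short, self-contained proof of the interior H\"older estimate for the two-dimensional linearized Monge-Amp\`ere equation with right-hand side $\div F+f$, where $F$ is bounded and $f\in L^r$, $r>1$. The estimate is due to Caffarelli-Guti\'errez (\textit{Amer. J. Math.} \textbf{119} (1997)), Le (\textit{Comm. Math. Phys.} \textbf{360} (2018)) and, in the form considered here, Wang (arXiv:2405.13297). The proof rests on a differential inequality for the energy in a section, which is applied first to the coordinate functions and then to the solution. It uses neither the De Giorgi-Nash-Moser theory, nor the Caffarelli-Guti\'errez theory, nor the $C^{1,\alpha}$ and $W^{2,1+\varepsilon}$ estimates for the Monge-Amp\`ere equation, and it gives an explicit H\"older exponent.
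\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the interior H\"older continuity of solutions to the linearized Monge-Amp\`ere equation
\begin{equation}\label{eq:LMA}
    \div(\Phi Du)=\div F+f
\end{equation}
in a bounded convex domain $\Omega\subset\mathbb R^2$. Here $\phi\in C^2(\Omega)$ is a convex function with
\begin{equation}\label{eq:det}
    0<\lambda\leq\det D^2\phi\leq\Lambda\quad\text{in }\Omega,
\end{equation}
and $\Phi$ is the cofactor matrix of $D^2\phi$. The rows of $\Phi$ are divergence free, and in the plane $\Phi$ has the same eigenvalues as $D^2\phi$. Thus \eqref{eq:det} controls the product of the eigenvalues of $\Phi$, but not their ratio. By a solution we mean a weak solution in $W^{1,2}_{loc}(\Omega)$.

For $F=0$ and $f=0$, the H\"older estimate is a fundamental theorem of Caffarelli-Guti\'errez \cite{CG}, valid in every dimension. Right-hand sides in divergence form occur in the semigeostrophic equations \cite{Lo,Le} and in singular Abreu equations \cite{Le2}. Loeper \cite{Lo} treated them when $\det D^2\phi$ is close to a constant. Le \cite{Le} removed this restriction in the plane by combining \cite{CG} with the $W^{2,1+\varepsilon}$-estimate of De Philippis-Figalli-Savin and Schmidt \cite{DFS,Sc}. Wang \cite{Wa} then found a planar proof that avoids \cite{CG}. A partial Legendre transform makes the equation uniformly elliptic, so that the De Giorgi-Nash-Moser theory applies. The $W^{2,1+\varepsilon}$-estimate controls the transformed data, and Caffarelli's $C^{1,\alpha}$ estimate \cite{Ca} is used to return to the original variables.

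Later approaches go through potential estimates \cite{CWZ} or the Green's function \cite{GL}. Most recently, Cui, Gu, Le, Wang and Zhou \cite{CGLWZ} settled the case of bounded $F$ in dimensions $n\geq3$, by a method that also works in the plane. These approaches again rely on \cite{CG} and on the regularity theory of the Monge-Amp\`ere equation.

We show that in the plane none of these theories is needed. We prove the main theorem of \cite{Wa} in the following form.

\begin{thm}\label{thm:main}
    Let $\phi\in C^2(\Omega)$ be convex and satisfy \eqref{eq:det}, let $F\in L^\infty(\Omega;\mathbb R^2)$, and let $f\in L^r(\Omega)$ with $r>1$. Fix $\Omega'\subset\subset\Omega$ and $p\in(0,+\infty)$, and put $d=\operatorname{dist}(\Omega',\partial\Omega)$. Then every solution $u$ to \eqref{eq:LMA} in $\Omega$ has a continuous representative, and
    \begin{equation*}
        \|u\|_{C^{\gamma}(\Omega')}\leq C\left(\|u\|_{L^p(\Omega)}+\|F\|_{L^\infty(\Omega)}+\|f\|_{L^r(\Omega)}\right),
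    \end{equation*}
    where
    $$\gamma=\min\left\{\frac{\lambda}{512\pi\Lambda},\ \frac12\Big(1-\frac1r\Big)\right\}.$$
    The constant $C$ depends only on $p$, $r$, $\lambda$, $\Lambda$, $d$ and an upper bound $L$ for the finite quantity $\sup_{x_0\in\Omega'}\operatorname{diam}D\phi\big(B_{d/2}(x_0)\big)$.
\end{thm}

\begin{rem}
    In the arXiv version of \cite[Theorem 1.1]{Wa}, no dependence of $\gamma$ on $r$, or of $C$ on the size of $\phi$, is listed. Read literally, that statement is false, as the following examples in $\Omega=B_1$ show. These two dependences are the only changes we have made to it.
    \begin{enumerate}
        \item Let $\phi=\frac12|x|^2$ and $u=|x|^\beta$ with $0<\beta<1$. Then $\Delta u\in L^r$ for $1<r<\frac{2}{2-\beta}$, so no exponent works for all $r>1$. For $r\geq2$, our exponent depends only on $\lambda/\Lambda$.
        \item Let $\phi=\frac12(\varepsilon x_1^2+\varepsilon^{-1}x_2^2)$, so that $\det D^2\phi=1$. The functions $u=e^{x_1}\cos(x_2/\varepsilon)$ solve the homogeneous equation and are uniformly bounded, but $u(0,0)-u(0,\pi\varepsilon)=2$. Hence $C$ must depend on some normalization of $\phi$.
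    \end{enumerate}
    In the proof in \cite{Wa}, the normalization enters through the modulus of convexity and the $W^{2,1+\varepsilon}$ bound. One may take $L=4d^{-1}\osc_\Omega\phi$. One may also bound $L$ by means of the modulus of convexity; see Remark \ref{rem:mod}.
\end{rem}

The model for our proof is Morrey's Dirichlet growth argument for uniformly elliptic equations in the plane \cite{Mo}, in the form given by Piccinini-Spagnolo \cite{PS}, where the energy in a disc is bounded by the energy on its boundary. We replace discs by the sections $S_t$ of $\phi$, and make two observations.

First, the ellipticity ratio plays no role on $\partial S_t$. The tangential derivative and the conormal derivative of a function are controlled by its energy with one and the same weight, and the integral of this weight is exactly $2\int_{S_t}\det D^2\phi\dx$. So the energy $E(t)$ in $S_t$ of a solution to the homogeneous equation satisfies $E\leq CtE'$, and it decays like a power of $t$.

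Second, the coordinate functions are such solutions, and their energies add up to $\int_{S_t}\Delta\phi\dx$. Hence this integral and the length of $\partial S_t$ also decay like powers of $t$. This is all the information on $\phi$ that the term $\div F$ requires.

The other ingredients are known, and we include their short proofs. Lemmas \ref{lem:convex} and \ref{lem:vol} are classical. Lemma \ref{lem:poin} is a weak form of Maldonado's Poincar\'e inequality \cite{Ma}. Campanato's argument on sections appears in \cite{CWZ}, where the energy decay is deduced from \cite{CG}. The decay of $\int_{S_t}\Delta\phi\dx$ is also used to handle $\div F$ in \cite{CGLWZ}, where it is deduced from \cite{Ca}. The weighted maximum by which we pass from $L^\infty$ to $L^p$ is a standard device; see \cite{WZ} for a recent use in this subject.

Section \ref{sect:sections} contains the facts on sections, including the two observations above. In Section \ref{sect:holder}, we derive the energy decay for \eqref{eq:LMA} and prove Theorem \ref{thm:main}.

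\section{Sections in dimension two}\label{sect:sections}

Until the last step of the proof of Theorem \ref{thm:main}, we assume that $\phi$ is a smooth convex function in $B_{3R}=B_{3R}(0)$ with
\begin{equation}\label{eq:setting}
    1\leq\det D^2\phi\leq\Lambda,\qquad \operatorname{diam}D\phi(B_{3R})\leq L.
\end{equation}
Positive constants $C$, $c$ depend only on $\Lambda$, $R$, $L$, and in Section \ref{sect:holder} also on $r$ and $p$. For $z\in B_{3R}$ we write
$$\psi_z(x):=\phi(x)-\phi(z)-D\phi(z)\cdot(x-z),\qquad S_\phi(z,t):=\{x\in B_{3R}\,|\,\psi_z(x)<t\}.$$
Note that $\psi_z\geq0$ and $|D\psi_z|\leq L$.

\subsection{Two classical lemmas}
The first lemma is the Aleksandrov-Heinz theorem on strict convexity \cite{He}. The proof follows \cite[Remark 3.2]{TW} and \cite[Lemma 2.5]{Liu}.

\begin{lem}\label{lem:convex}
    Let $T:=LRe^{-32L^2/R^2}$. Then $S_\phi(z,T)\subset\subset B_R(z)$ for all $z\in B_R$.
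\end{lem}
\begin{proof}
    By convexity, it suffices to show that $\psi:=\psi_z>T$ at each point of $\partial B_R(z)$. Choose coordinates so that $z=0$ and the point is $(R,0)$, and put $h=\psi(R,0)>0$. On $[0,R]^2$ we have $0\leq\psi\leq h+Lx_2$. By convexity, $|\psi_{x_1}|\leq4(h+Lx_2)/R$ for $x_1\in I:=[R/4,3R/4]$. Since $\psi_{x_1x_1}\psi_{x_2x_2}\geq1$, the Cauchy-Schwarz inequality gives
    $$\frac{R^2}{4}\leq\int_I\psi_{x_1x_1}\dx_1\int_I\psi_{x_2x_2}\dx_1\leq\frac{8(h+Lx_2)}{R}\int_I\psi_{x_2x_2}\dx_1.$$
    Dividing by $8(h+Lx_2)/R$ and integrating in $x_2$, we get
    $$\frac{R^3}{32L}\log\Big(1+\frac{LR}{h}\Big)\leq\int_I\int_0^R\psi_{x_2x_2}\dx_2\dx_1\leq LR.$$
    Hence $h>T$.
\end{proof}

The second lemma is the usual volume estimate; see, for instance, \cite{Fi}. We use John's lemma \cite{Jo}: a bounded open convex set in $\mathbb R^2$ contains an ellipse whose concentric double contains the set.

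\begin{lem}\label{lem:vol}
    If $S=S_\phi(z,t)\subset\subset B_{3R}$, then $\dfrac{\pi t}{4\sqrt\Lambda}\leq|S|\leq16\pi t$.
\end{lem}
\begin{proof}
    After an area-preserving affine change of variables, $B_\rho\subset S\subset B_{2\rho}$. The map $D\psi_z$ is injective, with Jacobian between $1$ and $\Lambda$. Since $0\leq\psi_z\leq t$ in $B_\rho$, we have $|D\psi_z|\leq2t/\rho$ in $B_{\rho/2}$. Comparing areas gives $\rho/2\leq2t/\rho$, so $|S|\leq4\pi\rho^2\leq16\pi t$.

    If $|q|<t/(4\rho)$, then $\psi_z(x)-q\cdot(x-z)$ vanishes at $z$ and is positive on $\partial S$. It has an interior minimum, so $q\in D\psi_z(S)$. Thus $\Lambda|S|\geq\pi t^2/(16\rho^2)\geq\pi^2t^2/(16|S|)$.
\end{proof}

\subsection{The energy on the boundary of a section}\label{sub:energy}
Fix $z\in B_R$, and write $\psi=\psi_z$ and $S_t=S_\phi(z,t)$ for $0<t\leq T$. Then $\partial S_t$ is a smooth closed convex curve, with outer normal $\nu=D\psi/|D\psi|$, unit tangent $\tau$, arc length element $\mathrm d\sigma$ and length $|\partial S_t|$. For a smooth function $v$, set
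$$E_v(t):=\int_{S_t}\Phi Dv\cdot Dv\dx,\qquad\text{so that}\qquad E_v'(t)=\int_{\partial S_t}\frac{\Phi Dv\cdot Dv}{|D\psi|}\ds$$
by the coarea formula. Since $\div(\Phi D\psi)=2\det D^2\phi$, Lemma \ref{lem:vol} gives
\begin{equation}\label{eq:flux}
    E_\psi'(t)=\int_{\partial S_t}\Phi D\psi\cdot\nu\ds=2\int_{S_t}\det D^2\phi\dx\leq\frac t\delta,\qquad\delta:=\frac1{32\pi\Lambda}.
\end{equation}
The next lemma is the key point of the paper.

\begin{lem}\label{lem:key}
    Let $Q_v(t):=\big(tE_v'(t)/\delta\big)^{1/2}$. For $0<t\leq T$,
    $$\int_{\partial S_t}|\Phi Dv\cdot\nu|\ds\leq Q_v(t),\qquad 2\osc_{\partial S_t}v\leq\int_{\partial S_t}|Dv\cdot\tau|\ds\leq Q_v(t).$$
\end{lem}
\begin{proof}
    The Gram determinant of $Dv$ and $\nu$ for the inner product defined by $\Phi$ is
    $$(\Phi Dv\cdot Dv)(\Phi\nu\cdot\nu)-(\Phi Dv\cdot\nu)^2=\det\Phi\,(Dv\cdot\tau)^2,$$
    and $\det\Phi=\det D^2\phi\geq1$. So both $|\Phi Dv\cdot\nu|$ and $|Dv\cdot\tau|$ are at most
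    $$\left(\frac{\Phi Dv\cdot Dv}{|D\psi|}\right)^{1/2}\left(\Phi D\psi\cdot\nu\right)^{1/2}.$$
    Now apply the Cauchy-Schwarz inequality and \eqref{eq:flux}. The bound for the oscillation holds because $\partial S_t$ is a closed curve.
\end{proof}

We draw two consequences. In both we use that, by the mean value theorem, a nonnegative nondecreasing $C^1$ function $E$ on $[t,2t]$ satisfies
\begin{equation}\label{eq:mvt}
    sE'(s)\leq2E(2t)\quad\text{for some }s\in(t,2t).
\end{equation}
The first consequence takes the place of the Monge-Amp\`ere regularity theory.

\begin{lem}\label{lem:coord}
    For $0<t\leq T$, we have $\displaystyle\int_{S_t}\Delta\phi\dx\leq Ct^{2\delta}$ and $|\partial S_t|\leq Ct^\delta$.
\end{lem}
\begin{proof}
    The function $v=x_i$ satisfies $\div(\Phi Dv)=0$. If $a$ is a value of $v$ on $\partial S_t$, then Lemma \ref{lem:key} gives
    $$E_v(t)=\int_{\partial S_t}(v-a)\,\Phi Dv\cdot\nu\ds\leq\frac12Q_v(t)^2=\frac{t}{2\delta}E_v'(t).$$
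    Hence $t^{-2\delta}H(t)$ is nondecreasing, where $H:=E_{x_1}+E_{x_2}=\int_{S_t}\Delta\phi\dx$. The perimeter of convex sets increases under inclusion, so $|\partial S_t|\leq2\pi R$ and $H(T)=\int_{\partial S_T}D\psi\cdot\nu\ds\leq2\pi RL$. This proves the first bound, and the second one for $t>T/2$. For $t\leq T/2$, choose $s$ as in \eqref{eq:mvt} for $H$. By Lemma \ref{lem:key},
    \[|\partial S_t|\leq\int_{\partial S_s}\big(|\tau_1|+|\tau_2|\big)\ds\leq Q_{x_1}(s)+Q_{x_2}(s)\leq CH(2t)^{1/2}\leq Ct^\delta.\qedhere\]
\end{proof}

\begin{lem}\label{lem:poin}
    For every smooth $v$ and $0<t\leq T/2$, there is $a\in\mathbb R$ such that
    $$\int_{S_t}|v-a|\dx\leq Ct\,E_v(2t)^{1/2}.$$
\end{lem}
\begin{proof}
    Choose $s$ as in \eqref{eq:mvt} for $E_v$, let $a$ be a value of $v$ on $\partial S_s$, and put $g=|v-a|$. Since $\div(\Phi D\psi)\geq2$, integration by parts and Lemma \ref{lem:key} give
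    \begin{align*}
        2\int_{S_s}g\dx&\leq\int_{\partial S_s}g\,\Phi D\psi\cdot\nu\ds-\int_{S_s}\Phi D\psi\cdot Dg\dx\\
        &\leq Q_v(s)E_\psi'(s)+E_\psi(s)^{1/2}E_v(s)^{1/2}.
    \end{align*}
    By \eqref{eq:flux}, $E'_\psi(s)\leq Ct$ and $E_\psi(s)\leq Ct^2$. The lemma follows.
\end{proof}

\section{The interior H\"older estimate}\label{sect:holder}

\subsection{Estimates for bounded solutions}
In this subsection, $u$, $F$ and $f$ are smooth and satisfy \eqref{eq:LMA} in $B_{3R}$. We set
$$k:=\|F\|_{L^\infty(B_{3R})}+\|f\|_{L^r(B_{3R})},\qquad\gamma:=\min\Big\{\frac\delta4,\ \frac12\Big(1-\frac1r\Big)\Big\},$$
and keep the notation of Subsection \ref{sub:energy}.

\begin{prop}[Energy decay]\label{prop:decay}
    Let $z\in B_R$ and $0<h\leq T$. If $k\leq1$ and $|u|\leq1$ in $S_\phi(z,h)$, then
    $$E_u(t)\leq C(t/h)^{2\gamma}\quad\text{for }0<t\leq h/2.$$
\end{prop}
\begin{proof}
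    Write $E=E_u$, $Q=Q_u$ and $\omega(t)=\osc_{\partial S_t}u$. Let $t\leq h$, and let $a$ be a value of $u$ on $\partial S_t$. Multiplying \eqref{eq:LMA} by $u-a$ and integrating over $S_t$, we find
    $$E(t)=\int_{\partial S_t}(u-a)(\Phi Du-F)\cdot\nu\ds+\int_{S_t}F\cdot Du\dx-\int_{S_t}f(u-a)\dx.$$
    The smaller eigenvalue of $\Phi$ is at least $1/\Delta\phi$, so $|Du|\leq\frac12\Phi Du\cdot Du+\frac12\Delta\phi$. With Lemma \ref{lem:key}, this gives
    $$E\leq\omega Q+2|\partial S_t|+\frac12E+\frac12\int_{S_t}\Delta\phi\dx+2|S_t|^{1-\frac1r}.$$
    By Lemmas \ref{lem:vol} and \ref{lem:coord} and the bound $h\leq T$, we obtain
    \begin{equation}\label{eq:ode}
        E\leq2\omega Q+C_1(t/h)^{2\gamma},\qquad\text{where}\quad\omega\leq\min\{2,Q/2\}.
    \end{equation}

    We first use $\omega\leq2$. If $E(h/2)>2C_1$, then $E\leq8Q$ on $[h/2,h]$. Hence $E'/E^2\geq\delta/(64h)$ there, and integration gives $1/E(h/2)\geq\delta/128$. So $E(h/2)\leq C$ in any case.

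    Next we use $\omega\leq Q/2$. Then \eqref{eq:ode} yields $E\leq tE'/\delta+C_1(t/h)^{2\gamma}$, that is,
    $$(t^{-\delta}E)'\geq-\delta C_1h^{-2\gamma}t^{2\gamma-\delta-1}.$$
    Integrating from $t$ to $h/2$ and using $2\gamma\leq\delta/2$, we conclude that
    \[E(t)\leq(2t/h)^\delta E(h/2)+2C_1(t/h)^{2\gamma}\leq C(t/h)^{2\gamma}.\qedhere\]
\end{proof}

\begin{prop}\label{prop:holder}
    Let $y,z\in B_R$ and $0<h\leq T$. Then
    $$|u(y)-u(z)|\leq C\Big(\sup_{S_\phi(y,h)\cup S_\phi(z,h)}|u|+k\Big)\Big(\frac{|y-z|}{h}\Big)^\gamma.$$
\end{prop}
\begin{proof}
    By linearity, we may assume that the sum in the first parentheses equals $1$. For $t\leq h/4$, Lemma \ref{lem:poin} and Proposition \ref{prop:decay} give constants $a_t$ with
    $$\int_{S_\phi(z,t)}|u-a_t|\dx\leq Ct(t/h)^\gamma.$$
    Since $|S_\phi(z,t/2)|\geq ct$, it follows that $|a_t-a_{t/2}|\leq C(t/h)^\gamma$. Also $a_t\to u(z)$ as $t\to0$, because $u$ is continuous. Summing a geometric series, we get $|a_t-u(z)|\leq C(t/h)^\gamma$, and therefore
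    \begin{equation}\label{eq:camp}
        \int_{S_\phi(z,t)}|u-u(z)|\dx\leq Ct(t/h)^\gamma\quad\text{for }0<t\leq h/4.
    \end{equation}
    The same holds with $y$ in place of $z$.

    Now let $t=2L|y-z|$. We may assume $0<t\leq h/4$, since otherwise the claim is trivial. The function $w=\frac12(\psi_y+\psi_z)$ differs from $\phi$ by an affine function, and $w(y)=\frac12\psi_z(y)\leq t/4$. Hence the set
    $$K:=\{w<t/2\}\subset S_\phi(y,t)\cap S_\phi(z,t)$$
    is a section of $\phi$ of height at least $t/4$, centered at the minimum point of $w$. By Lemma \ref{lem:vol}, $|K|\geq ct$. Integrating $|u(y)-u(z)|\leq|u-u(y)|+|u-u(z)|$ over $K$ and using \eqref{eq:camp}, we obtain $|u(y)-u(z)|\leq C(t/h)^\gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to replace the supremum of $u$ by its $L^p$ norm, and to remove the smoothness assumptions.

\begin{proof}[Proof of Theorem \ref{thm:main}]
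    \emph{Step 1: smooth data.} We stay in the setting of the previous subsection. Let $B_\rho(z)\subset B_R$, and put $h=c\rho^{1/\delta}$ with $c$ small. Then $h\leq T$, and Lemma \ref{lem:coord} shows that $S_\phi(x,h)\subset B_{\rho/4}(x)$ for all $x\in B_R$. So Proposition \ref{prop:holder} gives
    \begin{equation}\label{eq:ball}
        |u(x)-u(y)|\leq C\Big(\sup_{B_{\rho/2}(z)}|u|+k\Big)\Big(\frac{|x-y|}{\rho^{1/\delta}}\Big)^\gamma\quad\text{for }x,y\in B_{\rho/4}(z).
    \end{equation}
    Let $N=2/(p\delta)$. Choose $z\in B_R$ at which $(R-|x|)^N|u(x)|$ attains its maximum over $\overline{B_R}$, and put $\rho=R-|z|$. Then $|u|\leq2^N|u(z)|$ in $B_{\rho/2}(z)$. If $|u(z)|>k$, then \eqref{eq:ball} shows that $|u|\geq\frac12|u(z)|$ in $B_{c\rho^{1/\delta}}(z)$ for a small $c$, whence $\rho^N|u(z)|\leq C\|u\|_{L^p(B_R)}$. Otherwise $\rho^N|u(z)|\leq R^Nk$. In both cases,
    $$\sup_{B_{R/2}}|u|\leq C\left(\|u\|_{L^p(B_R)}+k\right).$$
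    Applying \eqref{eq:ball} once more, now to the ball $B_R$ itself, we arrive at
    \begin{equation}\label{eq:local}
        \|u\|_{C^\gamma(B_{R/4})}\leq C\left(\|u\|_{L^p(B_R)}+k\right).
    \end{equation}

    \emph{Step 2: approximation.} Now let $\phi$, $F$, $f$ and $u$ be as in the theorem. Put $R=d/8$, take a point of $\Omega'$ as the origin, and write $B=B_{3R}$. Let $\phi_j$, $F_j$, $f_j$ be mollifications at scales less than $R$ and tending to zero, and let $\Phi_j$ be the cofactor matrix of $D^2\phi_j$. Then $\operatorname{diam}D\phi_j(B)\leq L$, and the norms of $F_j$ and $f_j$ in $B$ are at most those of $F$ and $f$ in $\Omega$. Moreover $\Phi_j\to\Phi$ uniformly on $\overline B$, so $\lambda/2\leq\det D^2\phi_j\leq2\Lambda$ in $B$ for large $j$.

    By the Lax-Milgram theorem, there is $u_j\in u+W^{1,2}_0(B)$ with
    $$\div(\Phi_jDu_j)=\div F_j+f_j\quad\text{in }B.$$
    It is smooth in $B$, since the equation is elliptic with smooth coefficients and data \cite[Corollary 8.11]{GT}. The difference $v_j=u_j-u$ satisfies
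    $$\int_B\Phi_jDv_j\cdot Dv_j\dx=\int_B\big((\Phi-\Phi_j)Du+F_j-F\big)\cdot Dv_j\dx-\int_B(f_j-f)v_j\dx.$$
    Here the $\Phi_j$ are positive definite on $\overline B$ uniformly in $j$, $F_j\to F$ in $L^2(B)$, and $f_j\to f$ in $L^{\min\{r,2\}}(B)$. Since $W_0^{1,2}(B)$ embeds in $L^q(B)$ for every $q<\infty$, it follows that $v_j\to0$ in $W^{1,2}_0(B)$, and hence in $L^p(B)$.

    After division of $\phi_j$, $F_j$ and $f_j$ by $\sqrt{\lambda/2}$, condition \eqref{eq:setting} holds with $4\Lambda/\lambda$ and $L\sqrt{2/\lambda}$ in place of $\Lambda$ and $L$. Thus \eqref{eq:local} applies to $u_j$, with $\delta/4=\lambda/(512\pi\Lambda)$ and with $C$ independent of $j$. Letting $j\to\infty$, we find that for every $x_0\in\Omega'$,
    $$\|u\|_{C^\gamma(B_{R/4}(x_0))}\leq C\left(\|u\|_{L^p(B_R(x_0))}+\|F\|_{L^\infty(\Omega)}+\|f\|_{L^r(\Omega)}\right).$$
    This bounds $\sup_{\Omega'}|u|$, as well as the H\"older quotient of any two points of $\Omega'$ at distance less than $R/4$. For the remaining pairs, the quotient is at most $2(4/R)^\gamma\sup_{\Omega'}|u|$. The proof is complete.
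\end{proof}

\begin{rem}\label{rem:mod}
    Suppose that $\phi$ is normalized by its modulus of convexity, say $\psi_z(x)\geq\mu>0$ whenever $x,z\in\Omega$ and $|x-z|\geq d/4$. Then one may take $L=\Lambda d^3/\mu$. Indeed, let $x_0\in\Omega'$ and $G=D\phi(B_{d/2}(x_0))$. As in the proof of Lemma \ref{lem:vol}, $D\phi(B_{d/4}(z))\supset B_{4\mu/d}(D\phi(z))$ for $z\in B_{d/2}(x_0)$. So the $(4\mu/d)$-neighborhood of $G$ lies in $D\phi(B_d(x_0))$, and its area is at most $\pi\Lambda d^2$. Since $G$ is connected, this area is at least $(8\mu/d)\operatorname{diam}G$.
\end{rem}

\end{document}
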